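\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{\roman*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Const}[thm]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Xan}{X^{\mathrm{an}}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\title[Smooth tropicalizations and Mumford curves]{A short proof that smooth tropicalizations characterize Mumford curves}
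\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jell proved that a smooth projective curve of positive genus over a non-archimedean field has a smooth tropicalization if and only if it is a Mumford curve, and that in this case every embedding into a toric variety can be refined to one with smooth tropicalization. We give a short proof that uses only the Riemann--Roch theorem and the basic theory of skeleta, including the slope formula. The refinement is built in one step and is also fully faithful.

\bigskip
\noindent MSC: Primary: 14T20; Secondary: 14G22

\bigskip
\noindent Keywords: Mumford curves, smooth tropical curves, Berkovich skeleta, slope formula
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve over an algebraically closed, complete, non-trivially valued non-archimedean field $K$. By an \emph{embedding} of $X$ we mean a closed embedding $\varphi \colon X \to Y$ into a toric variety whose image meets the dense torus. Each embedding yields a tropical curve $\Trop_\varphi(X)$, which may well be singular. Jell determined when the singularities can be avoided \cite[Theorem A]{Jell}. The purpose of this paper is to give a simpler proof of his theorem.

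\begin{theointro}[Theorem \ref{thm refinement}, Theorem \ref{thm converse}] \label{thmA}
If $X$ has positive genus, then each of the following conditions implies the other two.
\begin{enumerate}
\item $X$ is a Mumford curve.
\item Some embedding of $X$ has a smooth tropicalization.
\item Every embedding of $X$ has a refinement with smooth tropicalization.
\end{enumerate}
\end{theointro}

Let us recall the known proof. For the implication from i) to iii), Jell first extracts a lifting theorem for divisors from work of Baker and Rabinoff \cite{BR}, which uses the uniformization of Jacobians. He then refines the embedding in three stages. The first is the faithful tropicalization theorem of Baker, Payne and Rabinoff \cite{BPR16}. The second adds one function for each remaining edge of the completed skeleton, with the auxiliary zeros and poles of different functions kept apart, and checks injectivity case by case. The third removes the singular vertices by induction. Gunn and Jell \cite{GunnJell} later gave a construction that controls the ambient dimension and relies on the same lifting theorem. The proof in \cite{Jell} that ii) implies i) goes through initial degenerations, formal models of affinoid domains, and a theorem of Katz and Payne on varieties whose tropicalization is a tropical linear space \cite{KatzPayne}.

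Our argument needs none of these results. It is modelled on $\Pbb^1$, where any non-empty finite set of functions $t-a$ gives a smooth tropicalization. Let $\Gamma$ be the minimal skeleton of the Berkovich space $\Xan$. Following \cite{Jell}, call $f \in K(X)^*$ \emph{faithful} if its zeros and poles are simple and retract to distinct points of $\Gamma$. On each fibre of the retraction, the absolute value of a faithful function is constant or behaves like that of $(t-a)^{\pm1}$. Our main observation is that, for this reason, different faithful functions do not have to be coordinated with each other at all: every sufficiently large finite set of them works.

\begin{theointro}[Theorem \ref{thm refinement}] \label{thmB}
Let $\varphi \colon X \to Y$ be an embedding of a Mumford curve. There is a finite set $\Fcal_\varphi$ of faithful functions such that, for every finite set $\{f_1,\dots,f_n\} \supset \Fcal_\varphi$ of faithful functions, the refinement
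\[
(\varphi, f_1,\dots,f_n) \colon X \to Y \times (\Pbb^1)^n
\]
is fully faithful and has a smooth tropicalization.
\end{theointro}

This also contains \cite[Theorem B]{Jell}. Since extra functions do no harm, it is enough to solve a local problem on $\Gamma \times \Gamma$ and to use compactness. We do this in Section \ref{sec refinement}. Unlike \cite{GunnJell}, we give no bound for $n$.

The faithful functions are produced in Section \ref{sec lifting}. There we show that Jell's lifting theorem follows in a few lines from Riemann--Roch and the maximum principle. The latter enters through the rigidity of general break divisors, which is \cite[Lemma 3.5]{ABKS} (see also \cite{MZ}) and which we reprove. We keep three ideas from \cite{Jell}: adding $g$ small trapezoids to make a function liftable (Corollary 3.4 there), using functions with slopes $1$ and $-1$ at a vertex (Construction 4.9), and the fact that a simple zero contributes exactly the lattice direction required by its new ray (Lemma 4.8).

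In Section \ref{sec converse} we prove that ii) implies i) by counting zeros with the slope formula. Finally, iii) implies ii) because a very ample complete linear system gives an embedding of $X$.

\subsection*{Conventions}
We write $K^\circ$ for the valuation ring of $K$ and $\Lambda = \log|K^*|$ for its value group, which is dense in $\R$. The curve $X$ is smooth, projective and irreducible, of genus $g \geq 1$. Zeros and poles are counted with multiplicity.

\section{Preliminaries}

This section collects the definitions and the standard facts that we use.

\subsection{Skeleta of Berkovich curves}
Our reference is \cite[Sections 3--5]{BPR13}. Let $\Gamma \subset \Xan$ be the minimal skeleton, a finite connected metric graph. The components of $\Xan \setminus \Gamma$ are open discs with one boundary point each, and sending each disc to that point defines a continuous retraction $\tau \colon \Xan \to \Gamma$. We say that $z$ lies \emph{over} $p=\tau(z)$, and write $[p,z]$ for the unique arc from $p$ to $z$ in $\tau^{-1}(p)$. The type II points of $\Gamma$ are those whose distance from a vertex is in $\Lambda$. They form the set $\tau(X(K))$.

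A type II point $z \in \Xan$ has a smooth projective residue curve $C_z$, whose closed points correspond to the tangent directions of $\Xan$ at $z$. The genus formula says that $g = b_1(\Gamma) + \sum_z g(C_z)$, where $z$ runs over the vertices of $\Gamma$. One calls $X$ a \emph{Mumford curve} if $b_1(\Gamma) = g$, that is, if all these $C_z$ are rational. In that case every point of $\Gamma$ has valence at least two, since a leaf with rational residue curve can be removed from a skeleton.

For a finite set $S \subset X(K)$, the union
\[
\Sigma_S = \Gamma \cup \bigcup_{x \in S} [\tau(x), x]
\]
is a completed skeleton. It is a graph in which the points of $S$ are leaves at the ends of infinitely long edges, and all other vertices are of type II. Its complement again consists of open discs, and collapsing them gives a continuous retraction $\Xan \to \Sigma_S$.

\subsection{The slope formula}
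We write $d_uF$ for the outgoing slope of a function $F$ in a tangent direction $u$. For $f \in K(X)^*$ and $z$ of type II, the \emph{reduction} $\tilde f_z$ is the rational function on $C_z$ induced by a scalar multiple of $f$ that has absolute value $1$ at $z$.

\begin{thm}[{\cite[Theorem 5.15]{BPR13}, after \cite{Thuillier}}] \label{thm slope}
Let $f \in K(X)^*$ have all its zeros and poles in $S$, and put $F = \log|f|$.
\begin{enumerate}
\item $F$ factors through the retraction to $\Sigma_S$ and is affine with integer slope on each edge of $\Sigma_S$.
\item At each point of $\Sigma_S \setminus S$ the outgoing slopes of $F$ add up to zero.
\item On the edge ending in $x \in S$, the slope of $F$ towards $x$ is $-\ord_x f$.
\item At a type II point $z$ we have $d_uF = -\ord_u \tilde f_z$ for every direction $u$.
\end{enumerate}
\end{thm}

Let $z$ be a type II point and $W$ a connected component of $\Xan \setminus \{z\}$. Enlarge $S$ and subdivide so that $z$ is a vertex of $\Sigma_S$. Adding up ii) over the type II vertices in $W$ and using iii) and iv) gives
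\begin{equation} \label{eq count}
\sum_{x \in W \cap X(K)} \ord_x f = -\sum_u d_uF = \sum_u \ord_u \tilde f_z,
\end{equation}
where $u$ runs over the directions at $z$ that point into $W$.

A \emph{rational function} on $\Gamma$ is a continuous piecewise affine function $G$ with integer slopes and with corners only at type II points. The coefficient of $p$ in its divisor $\divisor(G)$ is the sum of the outgoing slopes of $G$ at $p$. This divisor has degree zero. From ii) and \eqref{eq count} we get
\begin{equation} \label{eq push}
\divisor(F|_\Gamma) = \tau_* \divisor(f).
\end{equation}

\subsection{Tropicalization of curves}
Let $\varphi \colon X \to Y$ be an embedding, and let $M$ and $N$ be the character and cocharacter lattices of the dense torus. Let $S(\varphi) \subset X(K)$ be the finite set of points mapped outside that torus, and put $\Sigma(\varphi) = \Sigma_{S(\varphi)}$. Each $m \in M$ gives a function $\chi^m \in K(X)^*$ with all zeros and poles in $S(\varphi)$.

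The tropicalization $\Trop_\varphi(X)$ is the image of a continuous map $\varphi_\trop$ from $\Xan$ to a Hausdorff partial compactification $\Trop(Y)$ of $N_\R$ \cite[Section 3]{Payne}. Outside $S(\varphi)$ this map is given by $\langle m, \varphi_\trop(z)\rangle = \log|\chi^m(z)|$. The images of the points of $S(\varphi)$ lie outside $N_\R$ and are the \emph{infinite vertices} of $\Trop_\varphi(X)$.

By Theorem \ref{thm slope}, $\varphi_\trop$ factors through the retraction to $\Sigma(\varphi)$ and is affine on edges. Its derivatives $d_u\varphi_\trop$ lie in $N$, and at each point of $\Sigma(\varphi) \setminus S(\varphi)$ they satisfy
\begin{equation} \label{eq balance}
\sum_u d_u \varphi_\trop = 0.
\end{equation}
We subdivide at type II points and their images so that $\varphi_\trop$ contracts each edge or maps it bijectively onto an edge. In the second case the lattice length of the derivative is the \emph{stretching factor}. The \emph{weight} of an edge of $\Trop_\varphi(X)$ is the sum of the stretching factors of the edges mapped onto it. This is the usual tropical multiplicity \cite[Proposition 5.4, Corollary 5.9]{BPR16}.

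The following notions are those of \cite{Jell}.

\begin{defn}
We call $\Trop_\varphi(X)$ \emph{smooth} if all weights are $1$, each infinite vertex has valence one, and at each finite vertex the primitive vectors $w_0,\dots,w_r$ of the adjacent edges generate a saturated sublattice of $N$ of rank $r$. We call $\varphi$ \emph{fully faithful} if all weights are $1$ and $\varphi_\trop$ is injective on $\Sigma(\varphi)$. A \emph{refinement} of $\varphi$ is an embedding $\varphi' \colon X \to Y'$ such that $\varphi = \pi \circ \varphi'$ for a toric morphism $\pi \colon Y' \to Y$.
\end{defn}

If all weights are $1$, then $w_0 + \dots + w_r = 0$ by \eqref{eq balance}, and in particular $r \geq 1$. The condition at a finite vertex then says that $w_1,\dots,w_r$ are part of a basis of $N$, or equivalently that
\begin{equation} \label{eq dual}
\text{there are } m_1,\dots,m_r \in M \text{ with } \langle m_i, w_j \rangle = \delta_{ij} \text{ for } 1 \leq i,j \leq r.
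\end{equation}

For any $f_1,\dots,f_n \in K(X)^*$, the map $(\varphi,f_1,\dots,f_n) \colon X \to Y \times (\Pbb^1)^n$ is a refinement of $\varphi$. Its tropicalization map is $(\varphi_\trop, \log|f_1|,\dots,\log|f_n|)$, with values in $\Trop(Y) \times [-\infty,\infty]^n$.

\section{Lifting functions from the skeleton} \label{sec lifting}

In this section and the next, $X$ is a Mumford curve. The following statement is a form of \cite[Theorem 3.2]{Jell}. The proof works for any finite skeleton.

\begin{thm} \label{thm lifting}
Let $B = \{b_1,\dots,b_g\}$ be a set of $g$ two-valent type II points of $\Gamma$ such that $\Gamma \setminus B$ is connected. Let $F$ be a rational function on $\Gamma$ and let $D \in \Div(X)$ satisfy $\divisor(F) = \tau_*D + \sum b_i$. Then there are $f \in K(X)^*$ and points $x_i \in X(K)$ over $b_i$ such that $\divisor(f) = D + \sum x_i$ and $\log|f| - F$ is constant on $\Gamma$.
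\end{thm}

\begin{proof}
Since $-D$ has degree $g$, Riemann--Roch provides $f \in K(X)^*$ such that $E = \divisor(f) - D$ is effective. By \eqref{eq push}, the function $H = \log|f| - F$ on $\Gamma$ has divisor $\tau_*E - \sum b_i$.

Let $Z$ be the closed set on which $H$ is maximal. All outgoing slopes of $H$ at points of $Z$ are non-positive integers. At a point of $Z \setminus B$ their sum is at least $0$, so they all vanish. Thus $Z \setminus B$ is open and closed in $\Gamma \setminus B$. At a point of $Z \cap B$ the two slopes have sum at least $-1$, so one of them vanishes. Thus $Z \setminus B$ is not empty. By connectedness $H$ is constant, and hence $\tau_*E = \sum b_i$.
\end{proof}

\begin{defn}
A function $f \in K(X)^*$ is \emph{faithful} if over each point of $\Gamma$ the total number of its zeros and poles is at most one.
\end{defn}

Let $f$ be faithful and $p \in \Gamma$. By \eqref{eq push}, $f$ has no zero or pole over $p$ exactly when the slopes of $\log|f|$ along $\Gamma$ at $p$ add up to zero. In that case $|f|$ is constant on $\tau^{-1}(p)$. Otherwise let $x$ be the zero or pole over $p$. Then
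\begin{equation} \label{eq fibre}
\log|f(z)| = \log|f(p)| \pm \length\bigl([p,x] \cap [p,z]\bigr) \quad \text{for all } z \in \tau^{-1}(p),
\end{equation}
with the sign of $-\ord_x f$. Both descriptions follow from Theorem \ref{thm slope} i) and iii), with $S$ the support of $\divisor(f)$.

\begin{Const} \label{const bump}
Let $p \in \Gamma$ be of type II, and choose $s_u \in \{-1,0,1\}$ for each direction $u$ of $\Gamma$ at $p$. For small $c \in \Lambda_{>0}$, the ball of radius $5c$ around $p$ is a star with one leg for each $u$. Define $G$ to be zero outside this star and to be
\[
\max\bigl\{0, \min\{c + s_u \rho,\ 2c,\ 4c - \rho\}\bigr\}
\]
at distance $\rho$ from $p$ on the leg $u$ (see Figure \ref{fig bump}). Then $G$ is a rational function with $G(p) > 0$ and $d_uG = s_u$, and away from $p$ all non-zero coefficients of $\divisor(G)$ are $\pm1$. We call $G$ a \emph{bump at $p$ with slopes $(s_u)$}.

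If $p$ is not of type II, it lies inside an edge, and we only need the slopes $(1,-1)$. We then take the bump with these slopes centred at a type II point at distance less than $c$ from $p$. It is positive and affine on the open ball of radius $c$ around its centre, so it has the listed properties at $p$ as well.
\end{Const}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.6]
\draw[dashed] (0,0) -- (5,0);
\draw[thick] (0,1) -- (1,2) -- (2,2) -- (4,0) -- (5,0);
\fill (0,0) circle (3pt); \node[below] at (0,0) {$p$}; \node[below] at (2.5,0) {$s_u=1$};
\begin{scope}[xshift=7cm]
\draw[dashed] (0,0) -- (5,0);
\draw[thick] (0,1) -- (3,1) -- (4,0) -- (5,0);
\fill (0,0) circle (3pt); \node[below] at (0,0) {$p$}; \node[below] at (2.5,0) {$s_u=0$};
\end{scope}
\begin{scope}[xshift=14cm]
\draw[dashed] (0,0) -- (5,0);
\draw[thick] (0,1) -- (1,0) -- (5,0);
\fill (0,0) circle (3pt); \node[below] at (0,0) {$p$}; \node[below] at (2.5,0) {$s_u=-1$};
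\end{scope}
\end{tikzpicture}
\caption{The three possible graphs of a bump along a leg.}
\label{fig bump}
\end{figure}

We record the slopes of $f \in K(X)^*$ at a point $z \notin X(K)$ in the finite formal sum
\[
\partial_z f = \sum_u (d_u \log|f|) \, [u]
\]
over the tangent directions of $\Xan$ at $z$. Note that $\partial_z(ff') = \partial_z f + \partial_z f'$. We say that $f$ \emph{separates} $p,q \in \Gamma$ if it has no zero or pole over $p$ or $q$ and $|f(p)| \neq |f(q)|$.

\begin{prop} \label{prop local}
\leavevmode
\begin{enumerate}
\item Every $x \in X(K)$ is a zero of a faithful function.
\item Let $p \neq q$ be points of $\Gamma$ and let $u \neq u'$ be directions of $\Gamma$ at $p$. Then some faithful function $f$ separates $p$ and $q$ and satisfies $\partial_p f = [u] - [u']$.
\end{enumerate}
\end{prop}

\begin{proof}
For i), put $p = \tau(x)$, pick any $q \neq p$, and let $G$ be a bump at $p$ with one slope $1$ and all others $0$. For ii), let $G$ be a bump at $p$ with $s_u = 1$, $s_{u'} = -1$ and all other slopes $0$.

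As $X$ is a Mumford curve, a spanning tree of $\Gamma$ omits exactly $g$ edges $e_1,\dots,e_g$. Let $G_i$ be a bump with slopes $(0,0)$ at an interior type II point of $e_i$ other than $p$ and $q$. Take $c$ so small that the supports of $G, G_1,\dots,G_g$ are pairwise disjoint and miss $q$, and that the support of $G_i$ lies in the interior of $e_i$. Put $F = G + \sum G_i$. All non-zero coefficients of $\divisor(F)$ are $\pm1$.

Let $b_i$ be an endpoint of the support of $G_i$. It has coefficient $1$ in $\divisor(F)$, and $\Gamma \setminus \{b_1,\dots,b_g\}$ is connected. Lift $\divisor(F) - \sum b_i$ to a divisor $D$ on $X$ by choosing one point of $X(K)$ over each point of its support. In case i) the point $p$ has coefficient $1$, and we choose $x$ as its lift. The function $f$ given by Theorem \ref{thm lifting} is faithful, and in case i) it vanishes at $x$. In case ii) it has no zero or pole over $p$ or $q$. The remaining claims hold because $F = G > 0$ near $p$ and $F = 0$ near $q$.
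\end{proof}

\section{Smooth and fully faithful refinements} \label{sec refinement}

\subsection{A finite set of functions for the minimal skeleton}

\begin{prop} \label{prop finite}
There is a finite set $\Fcal_0$ of faithful functions with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Any two distinct points $p,q \in \Gamma$ are separated by some $f \in \Fcal_0$.
\item For all $p \in \Gamma$ and all directions $u \neq u'$ of $\Gamma$ at $p$, some $f \in \Fcal_0$ satisfies $\partial_p f = [u] - [u']$.
\end{enumerate}
\end{prop}

\begin{proof}
View (a) as a condition at $(p,q) \in \Gamma \times \Gamma$ and (b) as a condition at $(p,p)$. Both persist when functions are added. Since $\Gamma \times \Gamma$ is compact, it suffices to satisfy them near a given point with finitely many faithful functions.

If $p \neq q$, then a faithful function separates $p$ and $q$ by Proposition \ref{prop local} ii), as $p$ has valence at least two. The same function separates all nearby pairs.

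At $(p,p)$, take faithful functions $f_{u,u'}$ with $\partial_p f_{u,u'} = [u] - [u']$ for all directions $u \neq u'$ of $\Gamma$ at $p$. Let $U \subset \Gamma$ be a small open star around $p$ over which they have no zeros or poles. Let $z \in U \setminus \{p\}$ lie on the leg $u$, and pick $u' \neq u$. The function $\log|f_{u,u'}| - \log|f_{u,u'}(p)|$ equals the distance from $p$ on the leg $u$ and is non-positive on the rest of $U$. Hence $f_{u,u'}$ separates $z$ from every other point of $U$. Moreover $f_{u,u'}$ and $f_{u',u}$ give (b) at $z$. So the conditions hold on $U \times U$.
\end{proof}

\subsection{The refinement}
Let $\varphi \colon X \to Y$ be an embedding. For each $x \in S(\varphi)$, Proposition \ref{prop local} i) gives a faithful function vanishing at $x$. We define $\Fcal_\varphi$ by adding these functions to $\Fcal_0$.

\begin{thm} \label{thm refinement}
Let $\{f_1,\dots,f_n\} \supset \Fcal_\varphi$ be a finite set of faithful functions. Then the refinement $\varphi' = (\varphi,f_1,\dots,f_n)$ is fully faithful and $\Trop_{\varphi'}(X)$ is smooth.
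\end{thm}

\begin{proof}
Write $S = S(\varphi')$ and $\Sigma = \Sigma_S$. By the choice of $\Fcal_\varphi$, each $x \in S$ is a zero or pole of one of the $f_i$, which we denote by $f_x$.

We first show that $\varphi'_\trop$ is injective on $\Sigma$. Let $z \neq z'$ be points of $\Sigma$. If $\tau(z) \neq \tau(z')$, then some $f_i$ separates $\tau(z)$ and $\tau(z')$ by (a), so $|f_i(z)| \neq |f_i(z')|$. If $\tau(z) = \tau(z') = p$, we may assume that $z \notin [p,z']$. Choose $x \in S$ over $p$ with $z \in [p,x]$. Then $[p,x] \cap [p,z']$ is strictly shorter than $[p,x] \cap [p,z] = [p,z]$, so $|f_x(z)| \neq |f_x(z')|$ by \eqref{eq fibre}. As $\Sigma$ is compact, it is mapped homeomorphically onto $\Trop_{\varphi'}(X)$. In particular the infinite vertices have valence one.

Now let $z \in \Sigma \setminus S$, and let $u_0,\dots,u_r$ be the directions of $\Sigma$ at $z$, so that $r \geq 1$. We claim that $\partial_z f_1,\dots,\partial_z f_n$ generate the group of all integer combinations $\sigma = \sum a_j [u_j]$ with $\sum a_j = 0$. Call $u_j$ \emph{outer} if it leads away from $\Gamma$, that is, if it points towards some $x \in S$ along $[\tau(x),x]$. By \eqref{eq fibre}, $\partial_z f_x$ then has coefficient $\pm1$ at $u_j$ and coefficient $0$ at every other outer direction. After subtracting multiples of these elements, we may assume that $\sigma$ involves no outer direction. If $z \notin \Gamma$, only one direction is left, so $\sigma = 0$. If $z \in \Gamma$, then $\sigma$ is a sum of differences $[u] - [u']$ of directions of $\Gamma$, and the claim follows from (b).

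By the claim, for $i = 1,\dots,r$ there is a Laurent monomial $\chi^{m_i}$ in $f_1,\dots,f_n$ with $\partial_z \chi^{m_i} = [u_i] - [u_0]$. Hence the vectors $w_j = d_{u_j}\varphi'_\trop$ satisfy \eqref{eq dual}, and $\langle m_1, w_0\rangle = -1$. In particular all $w_j$ are primitive. So all stretching factors are $1$, and by injectivity all weights are $1$. The $w_j$ are therefore the primitive edge vectors at $\varphi'_\trop(z)$, and \eqref{eq dual} shows that $\Trop_{\varphi'}(X)$ is smooth there.
\end{proof}

\section{Curves with a smooth tropicalization are Mumford curves} \label{sec converse}

We no longer assume that $X$ is a Mumford curve. The idea is that smoothness provides a character that takes each value at most once on the relevant part of a fibre of $\varphi_\trop$. This leaves no room for a residue curve of positive genus.

\begin{thm} \label{thm converse}
Let $\varphi \colon X \to Y$ be an embedding with smooth tropicalization. Then $X$ is a Mumford curve.
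\end{thm}

\begin{proof}
Let $z$ be a vertex of $\Gamma$. We have to show that $C_z$ is rational. We may assume that $w = \varphi_\trop(z)$ is a vertex of $\Trop_\varphi(X)$. Let $w_0,\dots,w_r$ be the primitive edge vectors at $w$, and put $A = \varphi_\trop^{-1}(w) \subset \Xan$.

\smallskip
\emph{Step 1: There is a vertex $v \in A$ of $\Sigma(\varphi)$ such that $A \setminus \{v\}$ is open.}
As all weights are $1$, exactly one edge of $\Sigma(\varphi)$ maps onto the edge with direction $w_j$, and its stretching factor is $1$. Let $v_j$ be its endpoint in $A$ and $u_j$ its direction at $v_j$, so that $d_{u_j}\varphi_\trop = w_j$. All other edges of $\Sigma(\varphi)$ that meet $A$ are contracted. Put $v = v_0$. By \eqref{eq balance}, the $w_j$ with $v_j = v$ add up to zero. Since $w_0 = -(w_1 + \dots + w_r)$ and $w_1,\dots,w_r$ are linearly independent, this forces $v_j = v$ for all $j$.

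Thus every edge through a point of $A \setminus \{v\}$ is contracted. Now $\varphi_\trop$ factors through the retraction to $\Sigma(\varphi)$, which is continuous, and locally constant off $\Sigma(\varphi)$. So $\varphi_\trop$ is constant near each point of $A \setminus \{v\}$, as required.

\smallskip
\emph{Step 2: A function of degree one.}
Take $m_1$ as in \eqref{eq dual}, and scale $\chi^{m_1}$ to a function $t$ with $|t| = 1$ on $A$. Then $\partial_v t = [u_1] - [u_0]$. By Theorem \ref{thm slope} iv), the reduction $\tilde t_v$ has degree one. So $C_v$ is rational, and we may assume that $z \neq v$.

Let $W$ be the connected component of $\Xan \setminus \{v\}$ that contains $z$. By Step 1, $A \setminus \{v\}$ is open and closed in $\Xan \setminus \{v\}$. Hence $W \subset A$, and $t$ has no poles in $W$. For $a \in K$, the reduction of $t - a$ at $v$ is $\tilde t_v - \tilde a$ if $|a| \leq 1$ and is a non-zero constant otherwise. In both cases it has at most one zero. So \eqref{eq count} shows that
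\begin{equation} \label{eq one}
t - a \text{ has at most one zero in } W, \text{ for every } a \in K.
\end{equation}

\smallskip
\emph{Step 3: The curve $C_z$ is rational.}
The finite morphism $t \colon X \to \Pbb^1$ sends $z$ to a type II point, that is, to the supremum norm of a disc with centre $a \in K$ and radius $|b|$ for some $b \in K^*$. Hence $h = (t-a)/b$ satisfies $|h(z)| = 1$, and its residue class $\tilde h_z$ is a non-constant function on $C_z$. Let $d \geq 1$ be its degree.

The residue field is infinite, so we can choose $c \in K^\circ$ such that $\tilde h_z - \tilde c$ vanishes at none of the finitely many directions of $\Sigma(\varphi)$ at $z$. Each of its $d$ zeros then points into an open disc of $\Xan \setminus \Sigma(\varphi)$ with boundary point $z$. These discs are components of $\Xan \setminus \{z\}$, and they lie in $W$ because their closures contain $z$ and miss $v$. Applying \eqref{eq count} to them, we find that $h - c = (t - a - bc)/b$ has at least $d$ zeros in $W$. By \eqref{eq one} we have $d = 1$, so $C_z$ is rational.
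\end{proof}

\begin{thebibliography}{ABKS14}

\bibitem[ABKS14]{ABKS}
Y.~An, M.~Baker, G.~Kuperberg and F.~Shokrieh.
\newblock Canonical representatives for divisor classes on tropical curves and the Matrix-Tree Theorem.
\newblock \emph{Forum Math. Sigma} 2 (2014), e24.

\bibitem[BPR13]{BPR13}
M.~Baker, S.~Payne and J.~Rabinoff.
\newblock On the structure of non-Archimedean analytic curves.
\newblock In \emph{Tropical and non-Archimedean geometry}, Contemp. Math. 605 (2013), 93--121.

\bibitem[BPR16]{BPR16}
M.~Baker, S.~Payne and J.~Rabinoff.
\newblock Nonarchimedean geometry, tropicalization, and metrics on curves.
\newblock \emph{Algebr. Geom.} 3 (2016), 63--105.

\bibitem[BR15]{BR}
M.~Baker and J.~Rabinoff.
\newblock The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves.
\newblock \emph{Int. Math. Res. Not.} 2015, no.~16, 7436--7472.

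\bibitem[GJ19]{GunnJell}
T.~Gunn and P.~Jell.
\newblock Construction of fully faithful tropicalizations for curves in ambient dimension 3.
\newblock arXiv:1912.02648.

\bibitem[Jel20]{Jell}
P.~Jell.
\newblock Constructing smooth and fully faithful tropicalizations for Mumford curves.
\newblock \emph{Selecta Math. (N.S.)} 26 (2020), Paper No.~60. arXiv:1805.11594.

\bibitem[KP11]{KatzPayne}
E.~Katz and S.~Payne.
\newblock Realization spaces for tropical fans.
\newblock In \emph{Combinatorial aspects of commutative algebra and algebraic geometry}, Abel Symp. 6 (2011), 73--88.

\bibitem[MZ08]{MZ}
G.~Mikhalkin and I.~Zharkov.
\newblock Tropical curves, their Jacobians and theta functions.
\newblock In \emph{Curves and abelian varieties}, Contemp. Math. 465 (2008), 203--230.

\bibitem[Pay09]{Payne}
S.~Payne.
\newblock Analytification is the limit of all tropicalizations.
\newblock \emph{Math. Res. Lett.} 16 (2009), 543--556.

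\bibitem[Thu05]{Thuillier}
A.~Thuillier.
\newblock \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne. Applications \`a la th\'eorie d'Arakelov}.
\newblock PhD thesis, Universit\'e de Rennes 1, 2005.

\end{thebibliography}

\end{document}
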